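\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{{\rm e}}
\newcommand{\I}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\cV}{{\cal V}}
\newcommand{\tV}{\tilde{\cal V}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Adaptive Renormalization Group Flows \\ of Lattice Fermions at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Salmhofer's theorem on flows with a dynamically adjusted propagator assumes that the flow equations have a solution. We give an adaptive cutoff for which the untruncated equations have a global solution for every spin-$\frac12$ lattice Hamiltonian with the usual symmetries, at any coupling and any positive temperature. The propagators, and the vertices at nonexceptional frequencies, obey bounds that do not depend on the Hamiltonian or the volume. For the Hubbard model in any dimension we prove that the effective interaction is analytic and quasilocal down to a frequency scale $\Om$ of the order of the bandwidth, for every $U$, chemical potential and temperature. If $|\mu|\le\Om$, an arbitrarily large repulsion is screened to a coupling of order at most $\Om$. At $\mu=U/2$ the low--frequency coupling grows instead, to leading order like $U+U^3/(48\,\Om^2)$.
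\end{abstract}

\section{Introduction}

Renormalization group (RG) differential equations are exact identities, and their derivation does not refer to the size of the interaction. It is much harder to show that they have solutions. A Grassmann integral with a cutoff has in general no positivity. It may vanish at some scale, and then the effective action, which is its logarithm, ceases to exist. This is usually excluded by a convergent expansion in the interaction.

In \cite{S}, Salmhofer introduced continuous flows in which the self--energy is moved into the propagator as it is generated, so that the scale decomposition can follow it. The main result, Theorem 2.1 of \cite{S}, is conditional: if the coupled equations for the inverse propagator, the cutoff and the interaction have a solution, then the generating function is invariant. Two questions are left open there. The first is the existence of an adaptive flow without truncation of the hierarchy (Sections 2.4 and 3). The second is whether a large local repulsion is screened in the flow, and whether the flow can be controlled while the coupling is still large (Section 4.6). The second question is answered in \cite{S} only for truncated flows of an integral over one complex variable.

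The rigorous theory of fermionic flows is by now extensive. It includes tree expansions \cite{SW} and constructions of two--dimensional Fermi liquids \cite{DR,BGM}. Nonperturbative treatments of the continuous equation were given in \cite{DFG,Duch,KM}, and most recently by Obernolte and Salmhofer \cite{OS}. As far as we know, all bounds of this kind require the interaction to be small in the units set by the covariance. Flows for strongly coupled electrons have been studied numerically, in truncations; see e.g.\ \cite{KH,W}.

In this paper we prove three theorems, none of which restricts the coupling. Theorem \ref{th1} removes the existence hypothesis of \cite{S} for fermionic Hamiltonians, for a particular adaptive cutoff, and gives bounds at all scales that are independent of the Hamiltonian. Theorem \ref{th2} gives, for the Hubbard model, bounds in the usual $L^1$ norms at all scales above a constant times the hopping, and proves screening. Theorem \ref{th3} computes the running coupling. It shows that these bounds have the right order, and that screening fails at $\mu=U/2$.

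The method is to choose the cutoff so that the flow describes, at every scale, a self--adjoint Hamiltonian with one auxiliary orbital per site. Several ingredients are known. Hybridization with a fictitious bath was proposed as a flow parameter, because it preserves causality, by Jakobs, Pletyukhov and Schoeller \cite{JPS}, and a flow for the effective theory of a bath site is used in \cite{KH}. For a vanishing Hamiltonian our cutoff reduces to that of Husemann and Salmhofer \cite{HS}. The idea of coupling--independent bounds on vertices is due to Glimm and Jaffe \cite{GJ}, for scalar fields. Our proof of such bounds uses the Lehmann representation, see \cite{KLD}. The cluster expansion of Section \ref{clsec} is Yarotsky's \cite{Y}, adapted to fermions with sources at positive temperature. The new elements are the cutoff law and the exact solution of the adaptive equations, the resulting bounds, and an estimate of the hopping that is uniform in $U$ and $\mu$.

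We do not treat bosons, nor the compactly supported momentum cutoff of Section 3 of \cite{S}. At low temperature and below the bandwidth our bounds are not in $L^1$ norms.

\section{Theory}

\subsection{Setup}

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ and $T=1/\beta>0$. Let $H$ be a self--adjoint polynomial in fermion operators $c_{x\sigma},c^*_{x\sigma}$, $x\in\Lambda$, $\sigma\in\{\up,\dn\}$, that commutes with translations, spin rotations and the particle number. It includes the chemical potential. We subtract a constant so that the Fock space trace $\tr H$ vanishes. Nothing is assumed about the size, range or degree of $H$.

As in Section 3 of \cite{S}, time is continuous. The Grassmann fields $\Psi=(\bar\psi,\psi)$ are antiperiodic in $\tau\in[0,\beta]$. Their orthonormal Fourier modes are labelled by $p=(\om,k,\sigma)$, where $\om\in\pi T(2\mathbb Z+1)$ and $\partial_\tau$ acts on $\psi$ as $-\I\om$. By the symmetries, all operators on fields that occur are functions of $p$. For such a function $C$ let
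\[
[C](\Psi)=\sum_p C(p)\bar\psi_p\psi_p,\qquad
\Delta_C=\sum_p C(p)\,\partial_{\bar\psi_p}\partial_{\psi_p},\qquad
\Tr C=\sum_p C(p),
\]
and $C\Psi=(C(p)\bar\psi_p,C(p)\psi_p)_p$. Then $\E^{\Delta_C}$ is the Gaussian convolution with covariance $C$.

Write $H$ as a combination of totally antisymmetrized monomials, and let $H_0$ be the quadratic part. Replacing $c^*,c$ by $\bar\psi(\tau),\psi(\tau)$ and integrating over $\tau$ turns $H$ into $[e_0]+\cV_0$, where $\cV_0$ has degree at least four. The bare inverse propagator is $A_0=-\I\om+e_0(k)$. The generating function of the time--ordered correlations is
\begin{equation}\label{P0}
P_0(\eta)=\frac{1}{\tr \E^{-\beta H_0}}\;
\tr\,\mathbb T\exp\Big(-\int_0^\beta\big(H-\bar\eta(\tau)\cdot c-c^*\cdot\eta(\tau)\big)\dd\tau\Big).
\end{equation}

\subsection{The flow equations and the cutoff}

In this notation, the scale--dependent generating function of \cite{S} is
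\begin{equation}\label{Ps}
P(s,\eta)=\E^{K+[G](\eta)}\,\big(\E^{\Delta_D}\E^{-\cV}\big)(A^{-1}\eta),
\qquad D=\chi/A .
\end{equation}
We take the version in which $\cV$ has no constant or quadratic part (Section 2.6 of \cite{S}). With the fluctuation propagator $F=\dot\chi/A$, the equations are
\begin{equation}\label{flow}
\dot\cV=\E^{\cV}\Delta_F\E^{-\cV}+[Q],\qquad
\dot A=-\chi Q,\qquad \dot G=Q/A^2,\qquad \dot K=-\Tr DQ .
\end{equation}
The quadratic part of the first equation determines $Q$. The conditions on the flow are the following.
\begin{itemize}
\item[H1] $(\chi,A,G,K,\cV)\to(1,A_0,A_0^{-1},0,\cV_0)$ as $s\to0$.
\item[H2] $P(s,\eta)=P_0(\eta)$ for all $s$.
\item[H3] $D\to0$ as $s\to\infty$.
\end{itemize}
Equations and limits are understood for each Fourier coefficient.

The dependence of $\chi$ on $A$ is left free in \cite{S}. We choose
\begin{equation}\label{cut}
\dot\chi=-\I\om A\chi^2,\qquad\text{that is,}\qquad
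\chi(s)=\Big(1+\I\om\int_0^sA(s')\,\dd s'\Big)^{-1}.
\end{equation}
The frequency scale is $\Om=s^{-1/2}$. To see how $\chi$ adapts, suppose that $A=-\I\om+e(s,k)$ with real $e$. Then $\chi=\Om^2/(\Om^2+\om^2+\I\om\bar e)$, where $\bar e$ is the mean of $e$ over $[0,s]$. At fixed $\om$, $|\chi|$ is therefore largest on the moving surface $\bar e=0$.

\subsection{Global existence}

Both $F$ and $D$ will be seen to carry a factor $\chi^2$. We give one factor $\chi$ to each end of a line and put
\[
\cU(s,\Psi)=\cV(s,\chi\Psi)=\sum_{n\ge4}\frac1{n!}\int w_n(\xi_1,\dots,\xi_n)\,\Psi(\xi_1)\cdots\Psi(\xi_n)\,\dd^n\xi .
\]
Here $\xi=(\tau,x,\sigma,\pm)$, the last index distinguishes $\bar\psi$ from $\psi$, and $w_n$ is antisymmetric. For fixed indices $\pm$, we regard
\[
\hat w_n(\om_1,\dots,\om_n)=T\int \E^{\I\sum_j\om_j\tau_j}\,w_n\,\dd^n\tau
\]
as an $n$--linear form on $\ell^2(\Lambda\times\{\up,\dn\})$, with the corresponding norm. The frequencies are called {\em $\nu$--nonexceptional} if their sum is zero and every other nonempty partial sum has modulus at least $\nu>0$.

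\begin{theorem}\label{th1}
For every $H$, $L$ and $T$ as above, the equations \eqref{flow}, \eqref{cut} have a solution for all $s\in(0,\infty)$ that satisfies {\rm H1, H2} and {\rm H3}. For all $s$ and $p$,
\begin{equation}\label{univ}
0<|\chi|\le\frac1{1+s\om^2},\qquad |A|\ge|\om|,\qquad
|F|=|\om|\,|\chi|^2,\qquad |D|\le\frac{1+s\om^2}{|\om|}\,|\chi|^2 .
\end{equation}
At $\nu$--nonexceptional frequencies,
\begin{equation}\label{abs}
\|\hat w_n(\om_1,\dots,\om_n)\|\le n!\;\Om^n\,\nu^{1-n}.
\end{equation}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The bounds contain no information about $H$, $L$ or $T$. Those in \eqref{univ} are attained for $H=0$.
\item By \eqref{abs} with $\nu=\Om$, the four--point vertex at frequencies of the order of the scale is at most $24\,\Om$, whatever the bare interaction.
\item $F=-\I\om\chi^2$ does not contain $\dot A$. The inversion of a tadpole operator, needed for the cutoff in Section 3 of \cite{S}, therefore does not occur.
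\item The solution is unique in a natural class; see Section \ref{mathsec}.
\end{enumerate}

\subsection{Proof of Theorem \ref{th1}}

We first derive the solution algebraically, then prove the bounds, and finally justify the infinite sums and the initial condition.

\subsubsection{Derivation of the solution}

Introduce a second set of fermions $b_{x\sigma}$ and let
\begin{equation}\label{HOm}
H_\Om=H+\Om\sum_{x,\sigma}(c^*_{x\sigma}b_{x\sigma}+b^*_{x\sigma}c_{x\sigma}).
\end{equation}
Define $Z(\eta)$ by \eqref{P0}, with $H$ replaced by $H_\Om$ and an extra factor $4^{-|\Lambda|}$. Define $Y(\eta)$ in the same way, but with the sources coupled to $b$ instead of $c$.

Expand in $\Om$; the Dyson series converges since all operators are bounded. At $\Om=0$ the $b$'s are quasifree, with time--ordered two--point function $\frac12{\rm sgn}(\tau-\tau')$, whose Fourier transform is $g=(-\I\om)^{-1}$. By Wick's theorem, the trace over $b$ inserts $\exp[g](\eta-\Om c)$ into the time--ordered product for $Y$, and $\exp[g](\Om c)$ for $Z$. A factor $[C](c)$ is produced by $\Delta_C$ acting on the sources of $c$. Hence
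\begin{equation}\label{ZY}
Z=\E^{-\Delta_R}P_0,\qquad Y(\eta)=\E^{[g](\eta)}Z(-\Om g\eta),\qquad
R=-\Om^2g=\frac1{\I\om s}.
\end{equation}
Since $H_\Om$ is self--adjoint, $Z(0)>0$. We can therefore write
\[
\log Z=\log Z(0)+[G_c]-\tV,
\]
with $\tV$ of degree at least four. Let $[G_b]$ be the quadratic part of $\log Y$. By \eqref{ZY},
\[
u:=1-RG_c=-\I\om\,G_b .
\]
We show below that ${\rm Re}\,u>0$, and that $u=O(s)$ as $s\to0$. The solution is
\begin{equation}\label{sol}
\begin{gathered}
\chi=\exp\Big(-\int_0^s u(s')\frac{\dd s'}{s'}\Big),\qquad B=\frac R\chi,\qquad A=uB,\qquad \cV(\Psi)=\tV(B\Psi),\\
Q=B^2(\dot G_c+\dot RG_c^2),\qquad G=\frac{G_c}{u},\qquad K=\log Z(0)+\Tr\log u .
\end{gathered}
\end{equation}
By \eqref{ZY}, it satisfies
\begin{equation}\label{bath}
\chi A=-\Om^2G_b,\qquad \cU(\Psi)=-(\log Y)^{(\ge4)}(\Om\Psi).
\end{equation}
Thus $w_n$ is, up to a sign, $\Om^n$ times the connected $n$--point function of $b$.

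To verify \eqref{sol}, let $\cD_C=\sum_pC(p)(\bar\psi_p\partial_{\bar\psi_p}+\psi_p\partial_{\psi_p})$. We use the identities
\begin{align}
\E^{-[G_c]}\Delta_C\,\E^{[G_c]}&=\Delta_C+\cD_{CG_c}+[CG_c^2]-\Tr CG_c,\label{id1}\\
\big(\E^{\Delta_R}\E^{[G_c]}f\big)(\eta)&=\Big(\prod_pu(p)\Big)\,\E^{[G_c/u](\eta)}\,\big(\E^{\Delta_{R/u}}f\big)(u^{-1}\eta).\label{id2}
\end{align}
Both reduce to a single mode, where they are checked on $1,\psi,\bar\psi$ and $\bar\psi\psi$.

First, $\dot\chi=-u\chi/s=-\I\om A\chi^2$, which is \eqref{cut}. Since $\dot R=-R/s$, we also have
\[
\dot B/B=\dot RG_c,\qquad F=\dot R/B^2,\qquad D=R/(uB^2).
\]
Using $\dot u=-\dot RG_c-R\dot G_c$, we get $\dot G=Q/A^2$ and
\[
\dot A=B(u\dot RG_c+\dot u)=-BR(\dot G_c+\dot RG_c^2)=-\chi Q .
\]
Next, divide the equation $\dot Z=-\Delta_{\dot R}Z$ by $Z$ and use \eqref{id1}. The constant term is $\partial_s\log Z(0)=\Tr\dot RG_c$, so that $\dot K=\Tr(\dot A/A)=-\Tr DQ$. The remaining terms are
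\[
\partial_s\tV+\cD_{\dot RG_c}\tV=\E^{\tV}\Delta_{\dot R}\E^{-\tV}+[\dot G_c+\dot RG_c^2].
\]
At $\eta=B\Psi$ the left side equals $\dot\cV(\Psi)$, and the right side is that of the first equation in \eqref{flow}. Finally, $P_0=\E^{\Delta_R}Z$, and \eqref{id2} with $f=\E^{-\tV}$ turns this into H2.

\subsubsection{The bounds}

Let $E_m$ and $|m\rangle$ be the eigenvalues and eigenvectors of $H_\Om$. Then $G_b(p)=\int(y-\I\om)^{-1}\dd\mathfrak m(y)$, where
\[
\mathfrak m=\frac1{\tr\E^{-\beta H_\Om}}\sum_{m,m'}(\E^{-\beta E_m}+\E^{-\beta E_{m'}})\,|\langle m|b_{k\sigma}|m'\rangle|^2\,\delta_{E_{m'}-E_m}.
\]
By the anticommutation relations, $\mathfrak m$ is a probability measure. The essential point is that $[b_{k\sigma},H_\Om]=\Om c_{k\sigma}$, whatever $H$ is. Hence $\int y^2\dd\mathfrak m=\Om^2$, and Jensen's inequality gives
\begin{equation}\label{ubd}
|u|\le1,\qquad
{\rm Re}\,u=\int\frac{\om^2}{y^2+\om^2}\,\dd\mathfrak m(y)\ge\frac{s\om^2}{1+s\om^2}.
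\end{equation}
Inserting this in \eqref{sol} gives the bound on $\chi$. It also gives
\[
|A|=\frac{|u|}{s|\om||\chi|}\ge\frac{|\om|}{(1+s\om^2)|\chi|}.
\]
This proves \eqref{univ}, and with it H3. The same representation for $c$ shows $|G_c|\le1/|\om|$.

For \eqref{abs}, let each $O_j$ be $b(f_j)$ or its adjoint, with $\|f_j\|_2=1$, so that $\|O_j\|=1$. By invariance under time translations, products of correlations of proper subsets of the $O_j$ do not contribute at nonexceptional frequencies. It is therefore enough to bound the full correlation.

Fix $\tau_n=0$. There are $(n-1)!$ orderings of the other times; consider $\beta>\tau_1>\dots>\tau_{n-1}>0$. Insert an eigenbasis in each of the $n$ intervals between these times. Call their lengths $l_0,\dots,l_{n-1}$, and put $z_j=E_{m_j}-\I(\om_1+\dots+\om_j)$. The time integral is
\[
\int_{l_0+\dots+l_{n-1}=\beta}\E^{-\sum_jl_jz_j}\,\dd^{n-1}l
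=\sum_{j=0}^{n-1}\E^{-\beta z_j}\prod_{i\ne j}\frac1{z_i-z_j}.
\]
In the $j$th term, sum over all $m_i$ with $i\neq j$. The result is the expectation in $|m_j\rangle$ of a product of the operators $O_i$ and of $n-1$ resolvents of $H_\Om$. Each resolvent has norm at most $1/\nu$, because $|{\rm Im}(z_i-z_j)|\ge\nu$. The sum of $|\E^{-\beta z_j}|$ over $m_j$ cancels the normalization. Each of the $n!$ terms is thus at most $\nu^{1-n}$, and \eqref{bath} gives \eqref{abs}.

\subsubsection{Convergence, initial condition and uniqueness}\label{mathsec}

{\em Convergence.} Let $\cE$ be the space of series $f=\sum f_{II'}\bar\psi_I\psi_{I'}$, over finite sets of modes $I,I'$, for which $\|f\|_\rho^2=\sum\rho^{|I|+|I'|}|f_{II'}|^2$ is finite for all $\rho\ge1$. A monomial of degree $n$ can be split into two factors in $2^n$ ways. The Cauchy--Schwarz inequality therefore gives, for $C\in\ell^2$,
\[
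\|ff'\|_\rho\le\|f\|_{2\rho}\|f'\|_{2\rho},\qquad
\|\E^{\Delta_C}f\|_\rho^2\le\E^{\|C\|_2^2}\|f\|_{2\rho}^2 ,
\]
with absolutely convergent sums. Also $\|\E^{[C]}\|_\rho^2\le\E^{\rho^2\|C\|_2^2}$. These operations are thus entire in $C\in\ell^2$.

The kernels of $P_0$ are bounded by $P_0(0)$, by H\"older's inequality for traces. So $P_0\in\cE$ by Parseval's identity. Since $R\in\ell^2$, it follows that $Z\in\cE$, $G_c\in\ell^2$, $u-1\in\ell^1$ and $\E^{-\tV}\in\cE$, all smoothly in $s$. The identities \eqref{id1} and \eqref{id2} extend from finitely many modes by continuity. The substitution $\eta=B\Psi$ multiplies all terms that contribute to a given coefficient by the same factor. Hence all sums in \eqref{Ps} and \eqref{flow} converge absolutely.

\medskip\noindent
{\em The initial condition.} Here $H$, $L$, $T$ are fixed, and constants may depend on them. Replace $H$ by $\lambda H$ in \eqref{HOm}. The hybridization term has a simple, even ground state and gap $\Om$. We apply Lemma \ref{cl} below, regarding the whole system as one site. It shows that the connected $n$--point functions of $b$ and $c$ are analytic in a disc $|\lambda|\le{\rm const}\,\Om$, where their Fourier coefficients are $O(\Om^{1-n})$, uniformly in the frequencies. At $\lambda=1$ they are therefore given by first--order perturbation theory, up to $O(\Om^{-1-n})$.

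At $\lambda=0$ the state is quasifree. With $\bar\chi=\Om^2/(\Om^2+\om^2)$, the $bb$ propagator is $\I\om\bar\chi/\Om^2$ and the $cb$ propagator is $\bar\chi/\Om$. The antisymmetrized equal--time $cc$ contraction vanishes, so to first order $H$ has no self--contractions. For each coefficient we get
\[
\log Y(\Om\Psi)={\rm const}+[\I\om\bar\chi](\Psi)-[e_0](\bar\chi\Psi)-\cV_0(\bar\chi\Psi)+O(1/\Om).
\]
By \eqref{bath}, $-\Om^2G_b\to A_0$ and $\cU\to\cV_0$. In particular $u=O(s)$, so $\chi\to1$, $A\to A_0$, $\cV\to\cV_0$ and $G=(1-u)/(\chi A)\to A_0^{-1}$.

It remains to consider $K$. Let a superscript $0$ refer to the case $H=H_0$. There $\cV=0$, so H2 gives $\E^{K^0}=1$, and $K^0=0$ because it is real. Hence
\[
K=\log\big(Z(0)/Z^0(0)\big)+\Tr\log(u/u^0).
\]
The ground state of the hybridization term is tracial on the $c$'s, and $\tr H=\tr H_0=0$. So the first term is $O(1/\Om)$ by eigenvalue perturbation theory. To first order in $\lambda$ the two--point functions of $H$ and $H_0$ agree. Thus $G_b-G_b^0$ and $G_c-G_c^0$ are $O(\Om^{-3})$, and
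\[
|u-u^0|\le{\rm const}\;\Om^{-3}\min\{|\om|,\Om^2/|\om|\}.
\]
By \eqref{ubd}, $|u/u^0-1|\le{\rm const}/(\Om|\om|)$. We use this for $|\om|\le\Om^3$. For larger $|\om|$ we use $|1-u|,|1-u^0|\le\Om^2/\om^2$. This gives $K=O(\Om^{-1}\log\Om)$ and completes the proof of Theorem \ref{th1}. \qed

\medskip\noindent
{\em Uniqueness.} Consider any solution with nonvanishing $\chi$ and $A$ that satisfies H1 and H2. Define $B=R/\chi$, $u=A/B$ and $G_c=(1-u)/R$, and assume that $G_c\in\ell^2$ and $f=\E^{-\cV(B^{-1}\cdot)}\in\cE$. The flow equations imply $G=(\chi A)^{-1}-\I\om s=G_c/u$. By \eqref{id2} and H2, $\E^{K+[G_c]}f/\prod_pu(p)$ then equals $\E^{-\Delta_R}P_0=Z$. This determines $u$, and the solution is \eqref{sol}.

\section{Strong coupling behaviour of the Hubbard model}

\subsection{Locality and screening}

We now take, up to a constant,
\[
H=\sum_{x,y,\sigma}t_{x-y}\,c^*_{x\sigma}c_{y\sigma}+\sum_x\big(Un_{x\up}n_{x\dn}-\mu n_x\big),
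\]
where $n_{x\sigma}=c^*_{x\sigma}c_{x\sigma}$ and $n_x=n_{x\up}+n_{x\dn}$. The hopping has range $r<L/2$, with $t_0=0$ and $t_{-x}=\bar t_x$. Put $t=2\sum_x|t_x|$. The atomic levels are $E_0=0$, $E_1=-\mu$ and $E_2=U-2\mu$. The relevant energies are
\begin{equation}\label{scales}
\delta=|E_1-\min\{E_0,E_2\}|,\qquad J=\frac{\Om^2}{\Om+\delta},\qquad \ep=\max\{T,J/3\}.
\end{equation}
We use the weighted $L^1$ norm
\[
\|w_n\|_\ep=\frac1{n!}\sup_{\xi_1}\int|w_n|\,
\exp\Big(a\max_{i,j}\big(|x_i-x_j|_\infty+\ep|\tau_i-\tau_j|\big)\Big)\,\dd\xi_2\cdots\dd\xi_n ,
\]
with distances measured on the torus.

\begin{theorem}\label{th2}
There are $\alpha,a,\gamma>0$, depending only on $d$ and $r$, such that the following holds for all real $U$ and $\mu$, all $T>0$ and all $L>2r$. If $t\le\alpha\max\{\Om,T\}$, the solution of Theorem \ref{th1} satisfies
\begin{equation}\label{loc}
\|w_n\|_\ep\le\ep\,\Big(\frac{\gamma\Om}{\ep}\Big)^n\quad(n\ge4),\qquad |\chi A|\le\frac{\gamma^2\Om^2}{\ep},
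\end{equation}
and the $w_n$ have limits as $L\to\infty$. If in addition $U\ge0$ and $|\mu|\le\Om$, then
\begin{equation}\label{scr}
\|w_n\|_\ep\le\gamma^n\,\Om\,\min\{1,U/\Om\}^{n/2-1}.
\end{equation}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The range of scales does not depend on $U$ or $\mu$. If $T\ge t/\alpha$, it is the whole flow.
\item For $n=4$, \eqref{scr} reads $\|w_4\|_\ep\le\gamma^4\min\{U,\Om\}$. This is the screening asked about in \cite{S}. The series for $\cU$ converges with a radius that is independent of $U$.
\item The adjustment of the propagator is large. The bare dispersion $e_0$ contains the term $U/2$, whereas $\chi A=O(\Om)$ in the situation of \eqref{scr}.
\item The factors $\chi$ in the definition of $\cU$ do not hide a large coupling. For $t\le\alpha\Om$, \eqref{loc} gives $|u|\le3\gamma^2|\om|/J$, and integration gives $|\log\chi|\le6\gamma^2|\om|/J$. For larger $s$, $s|\chi(s)|$ is nondecreasing by \eqref{ubd}. Hence at fixed frequencies $A$, and the nonexceptional vertices of $\cV$ itself, are bounded uniformly in $L$ at every scale.
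\item The condition on $\Om$ is optimal up to the value of $\alpha$. At $U=\mu=0$ one has $\chi A=A_0R/(A_0+R)$, which tends to $e_0(k)$ as $\om\to0$. So the second bound in \eqref{loc} fails at low $T$ if $\Om\ll t$.
\end{enumerate}

\noindent
The proof takes the next three subsections. We expand around the decoupled two--site systems, each of which consists of an atom and its auxiliary orbital. Their gap is only of order $J$, which can be much smaller than $t$. A bound on the norm of the hopping is therefore not enough, and we use a form bound.

\subsection{The two--site system}

Let $h_x$ be the part of $H_\Om$ that acts at the site $x$ alone, minus its lowest eigenvalue. Let $v_x=\sum_{y,\sigma}t_{x-y}c^*_{x\sigma}c_{y\sigma}$.

\begin{lemma}\label{mol}
For all $U$ and $\mu$, the ground state of $h_x$ is simple and has two particles, and the gap is at least $J/3$. For every vector $\varphi$,
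\begin{equation}\label{rel}
|\langle\varphi,v_x\varphi\rangle|\le\frac{78\,t}{\max\{\Om,T\}}\,\langle\varphi,(h_x+\ep)\varphi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $M(y)$ be the tridiagonal matrix with diagonal $(E_0,E_1,E_2)$ and off--diagonal entries $y$, and let $\lambda(y)$ be its lowest eigenvalue. Before the subtraction, $h_x$ acts on the three two--particle singlets as $M(\sqrt2\,\Om)$. In each of the other sectors of fixed particle number and spin it acts as a principal submatrix of $M(\Om)$.

Restricting to the levels $E_1$ and $\min\{E_0,E_2\}$ gives
\[
\lambda(0)-\lambda(\sqrt2\,\Om)\ge\sqrt{\delta^2/4+2\Om^2}-\delta/2\ge\sqrt2\,J .
\]
Since $\lambda$ is concave,
\[
\lambda(\Om)-\lambda(\sqrt2\,\Om)\ge(1-2^{-1/2})\big(\lambda(0)-\lambda(\sqrt2\,\Om)\big)\ge J/3 .
\]
This bounds the other sectors. The second eigenvalue of $M(\sqrt2\,\Om)$ is at least $\min\{E_0,E_2\}\ge\lambda(0)$, by interlacing after deleting the middle row and column. This proves the first statement.

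Let $\mathsf P$ project on the parity of $n_x$ opposite to that of a lowest atomic level. The atomic Hamiltonian is at least $\lambda(0)+\delta\mathsf P$. Let $\|\varphi\|=1$ and $y=\|\mathsf P\varphi\|\le1$. An operator $O$ that changes the parity of $n_x$ satisfies $|\langle O\rangle|\le2\|O\|y$. The hybridization at $x$ is such an operator and has norm $2\Om$, so $\langle h_x\rangle\ge\delta y^2-4\Om y$. Hence
\[
(\Om+\delta)y^2\le\langle h_x\rangle+5\Om y\le\langle h_x\rangle+\tfrac12(\Om+\delta)y^2+\tfrac{25}2J,
\]
and therefore
\[
2\Om y\le(\Om+\delta)y^2+J\le2\langle h_x\rangle+26J\le78\langle h_x+\ep\rangle .
\]
The operator $v_x$ also changes the parity of $n_x$, and $\|v_x\|\le t$. So $|\langle v_x\rangle|\le2ty$, which gives \eqref{rel} if $\Om\ge T$. If $\Om<T$, use $\|v_x\|\le t\ep/T$.
\end{proof}

\subsection{The cluster expansion}\label{clsec}

The following lemma does not depend on the previous sections.

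\begin{lemma}\label{cl}
Given $d$, $N$ and $r\ge0$, there are $\theta,a,\gamma>0$ with the following property. Let each site of $\Lambda$ carry $N$ fermion modes, let $L>2r$, and let $\ep\ge T$. Let $h_x\ge0$ be an even operator at $x$ with lowest eigenvalue $0$. If $\ep>T$, assume that its ground state is simple and even, with gap at least $\ep$. Let $v_x$ be an even operator, not necessarily self--adjoint, supported in the cube of radius $r$ about $x$, with
\[
|\langle\varphi,v_x\varphi\rangle|\le\theta\,\langle\varphi,(h_x+\ep)\varphi\rangle\quad\text{for all }\varphi .
\]
Then $\sum_x(h_x+v_x)$ has a nonzero partition function, and its connected time--ordered functions satisfy $\|W_n\|_\ep\le\gamma^n\ep^{1-n}$. They are analytic in any parameter on which the $v_x$ depend analytically.
\end{lemma}

\begin{proof}
Let $\kappa>1$, to be fixed below. If $\beta\ep\ge\kappa$, divide $[0,\beta]$ into equal intervals of length $\ell\in[\kappa/\ep,2\kappa/\ep]$. Otherwise use one interval, $\ell=\beta$. In both cases $1\le\ell\ep\le2\kappa$. A {\em cell} is a pair of a site and an interval. Two cells are adjacent if they differ by at most one step in each direction. For series in the sources with operator--valued kernels $f_n$, we use the submultiplicative norm $\sum_n\frac{\rho^n}{n!}\int\|f_n\|\,\dd^n\xi$, with $\rho=\theta\ep/(2N)$.

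{\em One interval.} Let $\Sigma_x(\tau)$ be the source term at $x$. Let $\Phi(z)$ be the time--ordered exponential, over one interval, of
\[
-\sum_x\big(h_x+z_xv_x-z_x\Sigma_x(\tau)\big).
\]
Suppose that $|z_x|\le1/\theta$ on a set $I$ and $z_x=0$ elsewhere. Then ${\rm Re}\sum_x(h_x+z_xv_x)\ge-\ep|I|$, so the semigroup of this operator has norm at most $\E^{\tau\ep|I|}$. Expanding in the sources gives
\[
\|\Phi(z)\|\le\E^{\ell\ep|I|}\,\E^{2N\rho\ell|I|/\theta}\le\E^{4\kappa|I|}.
\]
Write $\Phi(1)=\sum_I\Phi_I$, where $\Phi_I$ collects the Taylor terms that contain exactly the variables $z_x$, $x\in I$. For $\theta\le\frac12$, Cauchy's estimate gives
\[
\|\Phi_I\|\le(2\theta\E^{4\kappa})^{|I|}.
\]
Let $\bar I$ be the $r$--neighbourhood of $I$. Then $\Phi_I$ is a product of even operators on the components of $\bar I$, each obeying this bound with its own part of $I$, and of factors $\E^{-\ell h_x}$ for $x\notin\bar I$.

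{\em Polymers.} If $\beta\ep\ge\kappa$, split each of the latter factors as $\Pi_x+\Pi'_x$, where $\Pi_x$ is the ground state projection and $\|\Pi'_x\|\le\E^{-\kappa}$. Call a cell active if it belongs to $\bar I$ or carries $\Pi'_x$. A {\em polymer} is a connected component of active cells.

The trace factorizes over polymers, as usual in such expansions \cite{DFF,Y}. Indeed, $\Pi_x$ projects on an even vector, which we may take as the vacuum at $x$. Each maximal run of active cells at $x$ can then be given its own copy of the modes at $x$ without changing the trace. After this, distinct polymers are even operators on disjoint sets of modes.

If $\beta\ep<\kappa$, we do not split. The active cells are those of $\bar I$, and we divide by the product of the numbers $\tr\E^{-\beta h_x}\ge1$. Factorization is then immediate.

A polymer $X$ with $|X|$ cells has at most $2^{|X|}$ choices of the sets $I$, and the trace costs at most $2^{N|X|}$. Its weight $w(X)$ is an even series in the sources located in $X$, and
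\[
\|w(X)\|\le(2^{N+1}\zeta)^{|X|},\qquad
\zeta=\max\Big\{\E^{-\kappa},\,(2\theta\E^{4\kappa})^{(2r+1)^{-d}}\Big\},
\]
provided $\zeta\le1$. The number of connected sets of $m$ cells that contain a given cell is at most $(3^{d+1}\E)^m$. Taking first $\kappa$ large and then $\theta$ small, we obtain, for every cell $z$,
\begin{equation}\label{KP}
\sum_{X\ni z}\|w(X)\|\,\E^{2|X|}\le3^{-d-1}.
\end{equation}

{\em The logarithm.} We use the Koteck\'y--Preiss theorem \cite{KP,Ue}. Under condition \eqref{KP}, the sum over families of mutually nonadjacent polymers is the exponential of an absolutely convergent sum over clusters. Moreover, the clusters that contain a given cell, each weighted with the exponential of its number of cells, have total norm at most one. The theorem bounds the cluster series term by term in absolute value, so it applies in the commutative Banach algebra of even series.

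The kernels of a cluster are supported in its cells. With $a=1/(1+2\kappa)$, the weight in $\|\cdot\|_\ep$ is therefore at most the exponential of the number of cells. The integral defining $\|W_n\|_\ep$ does not depend on $\tau_1$. Integrating $\tau_1$ over one interval gives $\rho^n\ell\,\|W_n\|_\ep\le1$. This is the claim, with $\gamma=2N/\theta$. Analyticity follows from uniform convergence.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Take $N=4$ and $\alpha=\theta/156$. By Lemma \ref{mol}, $H_\Om$ satisfies the hypotheses of Lemma \ref{cl}, even with $\theta/2$ in place of $\theta$. Now \eqref{loc} follows from \eqref{bath}, after enlarging $\gamma$. Clusters with fewer than $L/2$ cells do not depend on $L$, and the others contribute $O(\E^{-L/2})$. This gives the limit $L\to\infty$.

Let $U\ge0$ and $|\mu|\le\Om$. Then $\delta\le|\mu|$, so $\Om/2\le J\le\Om$, and \eqref{loc} gives $\|w_n\|_\ep\le(6\gamma)^n\Om$. After enlarging $\gamma$, this is \eqref{scr} for $U\ge\theta\Om/12$.

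For smaller $U$, take $h_x$ and $\ep$ at $U=0$, and include $Un_{x\up}n_{x\dn}$ in $v_x$. This changes $\ep$ by at most a factor $2$, which we absorb by halving $a$. Lemma \ref{cl} gives analyticity, and the same bound, for complex $|U|\le\theta\Om/12$. A connected graph with $n$ external legs has at least $n/2-1$ quartic vertices, so $w_n$ vanishes to that order at $U=0$. The Schwarz lemma gives \eqref{scr}. \qed

\section{The running coupling}

Let $U_{\rm eff}$ be $\beta|\Lambda|$ times the coefficient of $\bar\psi_\up\psi_\up\bar\psi_\dn\psi_\dn$ in $\cU$, with all four fields at $(\om,k)=(\pi T,0)$. Its initial value is $U$.

\begin{theorem}\label{th3}
Let $t\le\alpha\Om$ and $T\le J/3$. Then
\begin{equation}\label{ueff}
U_{\rm eff}=\Om\,\Gamma\Big(\frac U\Om,\frac\mu\Om\Big)+O\Big(\frac{\Om^4}{J^3}\Big(\frac t\Om+\frac TJ\Big)\Big),
\end{equation}
with a constant that depends only on $d$ and $r$. The function $\Gamma$ is given by \eqref{Gam} below. In particular,
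\begin{equation}\label{vals}
\Gamma(U,U/2)=U+\frac{U^3}{48},\qquad \lim_{U\to\infty}\Gamma(U,0)=\frac{597\sqrt2}{64}.
\end{equation}
\end{theorem}

\noindent
Thus at $\mu=0$ and for $t,T\ll\Om\ll U$, the coupling is close to $13.2\,\Om$ and no longer depends on $U$. At $\mu=U/2$, which is half filling if the hopping is bipartite, it grows as $\Om$ decreases. In both cases it has the order $\Om^4/J^3$ allowed by \eqref{loc} when $U\gg\Om$. The two--site model is a textbook example \cite{Hew}, and we make no claim of priority for the computation of its vertex.

\subsection{Reduction to the two--site system}

Multiply the hopping by a complex number of modulus at most $\alpha\Om/t$. By Lemma \ref{cl} and the Schwarz lemma, removing the hopping changes $U_{\rm eff}$ by $O(\Om^4\ep^{-3}t/\Om)$. Here $\ep=J/3$.

At $t=0$, $U_{\rm eff}$ is an integral of $w_4$ over three relative times in $(-\beta/2,\beta/2)$, with phases $\E^{\pm\I\pi T\tau}$. By the weight in $\|\cdot\|_\ep$, replacing the phases by $1$ costs $O(\Om^4\ep^{-3}T/\ep)$. We may assume $\beta\ep\ge\kappa$, since otherwise this error term exceeds the integral itself, up to a constant, at all temperatures below $T$. Compare the expansions for $\beta$ and $2\beta$ with the same $\ell$. They differ only in clusters with at least $\beta/(2\ell)-1$ cells. Iterating, we may replace the kernel by that of the ground state, with an error $O(\Om^4\ep^{-3}\E^{-\beta\ep/(4\kappa)})$.

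The time integral of the connected ground state function is the fourth--order energy shift for the static perturbation $\Sigma=\sum_\sigma(\bar\eta_\sigma b_\sigma+b^*_\sigma\eta_\sigma)$. By scaling we can set $\Om=1$. Then \eqref{ueff} holds, where $\Gamma$ is the coefficient of $\bar\eta_\up\eta_\up\bar\eta_\dn\eta_\dn$ in
\begin{equation}\label{RS}
-\langle\Sigma h^{-1}\Sigma h^{-1}\Sigma h^{-1}\Sigma\rangle+\langle\Sigma h^{-1}\Sigma\rangle\langle\Sigma h^{-2}\Sigma\rangle .
\end{equation}
Here $h^{-1}$ is the inverse of $h_x$ on the complement of the ground state.

\subsection{Evaluation}

A state with one particle of each spin is a $2\times2$ matrix. Its row index in $\{c,b\}$ gives the position of the $\up$ particle, and its column index that of the $\dn$ particle. The ground state is a real symmetric matrix $m$ with $\tr m^2=1$. With $q_i=E_i-\lambda(\sqrt2)>0$, the eigenvalue equation is
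\[
m_{cc}=-2m_{cb}/q_2,\qquad m_{bb}=-2m_{cb}/q_0,\qquad q_1=2/q_0+2/q_2 .
\]
The sources of each spin act twice in \eqref{RS}. If the particle of that spin is at $c$, they add a particle at $b$ and later remove it, which gives a factor $+\bar\eta\eta$. If it is at $b$, they remove it and later restore it, which gives $-\bar\eta\eta$. After the first step and the first $h^{-1}$, the other particle is in the state
\[
f=\begin{pmatrix}q_2&1\\1&q_1\end{pmatrix}^{-1}\begin{pmatrix}m_{cc}\\m_{cb}\end{pmatrix}
\qquad\text{or}\qquad
o=\begin{pmatrix}q_1&1\\1&q_0\end{pmatrix}^{-1}\begin{pmatrix}m_{cb}\\m_{bb}\end{pmatrix},
\]
respectively.

If the second step acts on the other spin, the middle state is one of the following:
\begin{itemize}
\item the full state, with amplitude $2f_c$, energy $q_2$ and sign $+$;
\item the empty state, with amplitude $2o_b$, energy $q_0$ and sign $+$;
\item one of two polarized states, with amplitude $f_b+o_c$, energy $q_1$ and sign $-$.
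\end{itemize}
If it acts on the same spin, the middle state is the matrix $y$ with rows $f$ and $-o$, or its transpose. This contributes $-2\langle y^T,h^{-1}y\rangle$ to \eqref{RS}. The antisymmetric part of $y$ is a triplet, with energy $q_1$ and squared norm $(f_b+o_c)^2/2$. With $y_+$ the symmetric part, we obtain
\begin{equation}\label{Gam}
\begin{split}
\Gamma={}&-\frac{4f_c^2}{q_2}-\frac{4o_b^2}{q_0}+\frac{3(f_b+o_c)^2}{q_1}-2\langle y_+,h^{-1}y_+\rangle\\
&+2\langle m,y\rangle\big(|f|^2-|o|^2\big).
\end{split}
\end{equation}

For $\mu=U/2$ we have $q_0=q_2=q$ and $q_1=4/q$, where $q-4/q=U/2$, and $m_{cb}^2=q^2/(2q^2+8)$. Then
\[
f=\tfrac13m_{cb}\,\big(-1-8/q^2,\;q+2/q\big),\qquad o=(f_b,f_c).
\]
The last term of \eqref{Gam} vanishes, and $y_+={\rm diag}(f_c,-f_c)$ is an eigenvector with energy $q$. Hence
\[
\Gamma=3qf_b^2-\frac{12f_c^2}{q}=\frac{q^4(q^2+2)^2-4(q^2+8)^2}{6q^3(q^2+4)}
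=\frac{q^3-(4/q)^3}{6}=U+\frac{U^3}{48}.
\]

For $\mu=0$ and $U\to\infty$ we have $q_2\to\infty$ and $q_0,q_1\to\sqrt2$. In the limit,
\[
(m_{cc},m_{cb},m_{bb})=(0,\tfrac12,-\tfrac1{\sqrt2}),\qquad f=(0,\tfrac{\sqrt2}4),\qquad o=(\sqrt2,-\tfrac32).
\]
The only excited singlet of finite energy is $(0,\frac12,\frac1{\sqrt2})$, with energy $2\sqrt2$. The five terms of \eqref{Gam} are $0$, $-288$, $300$, $-9$ and $594$, in units of $\sqrt2/64$. This proves \eqref{vals}. \qed

\section{Conclusions}

With the cutoff \eqref{cut}, the adaptive RG equations of \cite{S} can be solved globally for every fermionic Hamiltonian of the class considered. The reason is that the flow describes a Hamiltonian system at every scale. Its partition function cannot vanish, and one sum rule bounds the adjusted propagator independently of the interaction.

For the Hubbard model, the flow is controlled at any coupling down to the scale of the bandwidth. A large repulsion is screened when $|\mu|\le\Om$, and the remaining low--energy problem then has an analytic, quasilocal interaction with bounds independent of $U$. At $\mu=U/2$ the flow is controlled over the same range of scales, but the low--frequency coupling grows, because the two--site system develops the small energy $J\sim\Om^2/U$.

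The screened coupling is of the order of the scale, and not small compared to it. Our results therefore do not reduce the strongly coupled model to a weakly coupled one. Local bounds below the bandwidth at low temperature remain open at strong coupling. They cannot be expected for all parameters, since this is the range in which long--range order can appear.

\end{document}
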